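# Cluster Tunneling Through a Material Barrier of Arbitrary Mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ trapped one-dimensional bosons that repel a mobile "barrier" atom with strength $g$. For ideal bosons and an impenetrable barrier, we prove that the induced interaction is strictly attractive at every mass ratio and every $N$. For fermionized atoms and a heavy barrier, we show that clusters of any size are bound, with a gap growing as $N^{3/2}$. We then derive the strong-coupling dynamics from the continuum Hamiltonian, for arbitrary masses and intra-species repulsion. Off resonance, all $N$ atoms tunnel together, with splitting $2Cg^{-N}+o(g^{-N})$. The constant $C$ is given by an exact formula. It is positive for ideal bosons and nonzero for generic interactions or traps.

---

A tunnel barrier made of matter recoils from the particles that strike it, and so couples them to one another. Pflanzer, Zöllner, and Schmelcher [1,2] studied this effect for light bosons and a heavy atom in a one-dimensional trap. A low-order expansion in the mass ratio, followed by a Hubbard approximation, led them to an induced attraction. This explained the pair tunneling in their simulations, and they proposed that fermionized atoms tunnel in bound clusters of any size.

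Later work has clarified the impenetrable limit (see [3] for a review). Numerics, a volume argument, and an adiabatic approximation indicate that ideal bosons gather on one side of an impurity [4]. Exact solutions exist for special masses [5] and for up to three ideal bosons as heavy as the impurity [6]. Penetration is understood to first order in $1/g$ for equal or nearly equal masses [7]. In the two-site Hubbard model, cluster tunneling is known to be of $N$th order in the hopping [8]. We are not aware of a derivation of such a law for a moving barrier in the continuum, where the wave function is singular whenever several atoms meet the barrier.

Here we prove the induced attraction without expanding in the mass ratio, establish the fermionized clusters for every $N$, and obtain the tunneling law with its prefactor.

***Model.—*** Take $N\ge2$ bosons A at positions $x_i$ and one atom B at $X$. Write $y=(x_1,\dots,x_N,X)$ and $r_i=x_i-X$. In oscillator units of A,

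$$H=K+V+g_A\sum_{i<j}\delta(x_i-x_j)+g\sum_i\delta(r_i),$$

$$K=-\frac12\sum_i\partial_{x_i}^2-\frac\alpha2\partial_X^2,\qquad V=\frac12\sum_ix_i^2+\frac k2X^2 .$$

Here $\alpha=m_A/m_B>0$, $k>0$, and $0\le g_A\le\infty$. An infinite coupling means a Dirichlet condition. Equal trap frequencies, as in [1], correspond to $k=1/\alpha$.

At $g=\infty$, configuration space splits into sectors $\Omega_n$ with $n$ atoms to the right of B. The wall between $\Omega_{n-1}$ and $\Omega_n$ is called $\Gamma_n$. Let $h_n$ be the bosonic Dirichlet Hamiltonian in $\Omega_n$, with ground energy $E_n=E_{N-n}$. The *cluster state* $\varphi_0$ is the normalized positive ground state of $h_0$, and $\bar\varphi_0(y)=\varphi_0(-y)$ is its mirror image. We say the system is *off resonance* if

$$E_0\notin\operatorname{spec}h_n\qquad(0<n<N).\tag{1}$$

We use three standard tools [9,10].

- The Feynman–Kac formula represents $e^{-tH}$ by a Brownian motion $y_t$ with generator $-K$, killed at a random time $\zeta$. The killing rate is the potential, with delta functions read as local times. Dropping repulsive terms therefore increases all kernels.
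- By monotone convergence of forms and compactness, the eigenvalues and spectral projections of $H$ tend to those of $\bigoplus_nh_n$ as $g\to\infty$.
- Self-adjoint analytic families of forms with compact resolvent have analytic eigenvalue branches. If such a family is invertible at one parameter value, its inverse is meromorphic.

Constants implied by $\lesssim$ may depend on $N,\alpha,k,g_A$, but not on $g$, position, or time.

***Induced attraction at any mass.—*** In a two-site Hubbard model without hopping, the second difference of $E_n$ is twice the on-site interaction. Its sign can be determined in the full problem.

**Theorem 1.** *For $g_A=0$ and all $\alpha,k>0$,*

$$E_{n-1}-2E_n+E_{n+1}<0\qquad(0<n<N).$$

*In particular $E_0=E_N<E_n$, so (1) holds.*

*Proof.* We condition on the path of B, as is common in Brownian capture problems [11]. Work in the component of $\Omega_n$ with atoms $1,\dots,n$ on the right. Let $f_n$ be the indicator of the set where $|X|<1$, the right atoms lie in $(2,3)$, and the left atoms lie in $(-3,-2)$. Given the path of B, the atoms are independent, so

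$$e^{-tE_n}\lesssim\langle f_n,e^{-th_n}f_n\rangle=\int\mathcal DX\;Y_+^{\,n}Y_-^{\,N-n}.$$

The positive path measure $\mathcal DX$ and the one-atom weights $Y_\pm[X]\ge0$ do not depend on $n$.

The positive ground state $\Phi_n$ satisfies $f_n\lesssim\Phi_n$. Hence a set $\mathcal A$ of barrier paths contributes $\lesssim e^{-tE_n}\mathbb P_n(\mathcal A)$, where $\mathbb P_n$ is the law of $X$ in the stationary ground-state process. Applying Cauchy–Schwarz on $\mathcal A$ and on its complement gives

$$e^{-tE_n}\lesssim e^{-t(E_{n-1}+E_{n+1})/2}\Big[\mathbb P_{n-1}(\mathcal A)^{1/2}+\mathbb P_{n+1}(\mathcal A^c)^{1/2}\Big].\tag{2}$$

The laws $\mathbb P_n$ are distinct. Indeed, the growth rate of $\mathbb E_n\exp(F\int_0^tX\,dt')$ determines the ground-energy shift caused by a potential $-FX$. As $F\to+\infty$, this shift is $-F^2/[2(k+n)]+O(F)$, which depends on $n$. The minimum of the potential over $\Omega_n$ gives the lower bound, and a displaced trial state gives the upper bound.

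Each law is ergodic, since $\Phi_n$ is nondegenerate. Choose a bounded functional of a finite path segment whose means under $\mathbb P_{n\pm1}$ differ. Its time averages define sets $\mathcal A$ for which the bracket in (2) tends to zero as $t\to\infty$. This forces $2E_n>E_{n-1}+E_{n+1}$. ∎

***Bound fermionized clusters.—*** For $g_A=\infty$ and a static barrier, the cluster is an excited state, degenerate with states that have atoms on both sides. Recoil lowers it relative to all of them. Define

$$c_\beta=4^{-\beta}\binom{2\beta}{\beta},\qquad b_\beta=\sum_{l=0}^\beta c_l=(2\beta+1)c_\beta,\qquad M_N=\sum_{\beta<N}b_\beta=\tfrac23Nb_N .$$

**Theorem 2.** *Let $k=1/\alpha$.*

*(a) For every $N$ and $g_A\in[0,\infty]$, condition (1) fails for at most finitely many $\alpha$.*

*(b) Let $g_A=\infty$. Among the levels of $h_1,\dots,h_{N-1}$ that merge with $E_0$ as $\alpha\to0$, the lowest lies at $E_0+\frac{4\alpha}{\pi}G_N+O(\alpha^2)$, where*

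$$0<\tfrac32M_N-2\le G_N<2M_N-1,\qquad G_N=\frac{8N^{3/2}}{3\sqrt\pi}+O(N\ln N).$$

*Proof.* (a) The center of mass separates as a unit-frequency oscillator. Apart from contact terms, the relative Hamiltonian is

$$\frac12\sum_i(p_i^2+r_i^2)+\frac\alpha2\Big(\sum_ip_i\Big)^2-\frac{\alpha}{2(1+N\alpha)}\Big(\sum_ir_i\Big)^2.\tag{3}$$

This is an analytic family on fixed sectors for all $\alpha>-1/N$.

For $0<n<N$, B is confined between two atoms whose squared distance is at most $2\sum x_i^2$. Thus

$$h_n\ge\frac{\alpha\pi^2}{4\sum x_i^2}+\frac12\sum x_i^2\ge\pi\sqrt{\alpha/2}.$$

A product trial state with $-1<x_i<0<X<\sqrt\alpha$ shows that $E_0$ stays bounded. So (1) holds for large $\alpha$, and no branch coincides identically with $E_0$. On a compact interval $[0,\alpha_1]$ only finitely many branches can meet $E_0$, each finitely often.

(b) At $\alpha=0$, the Bose–Fermi map [12] turns (3) into free fermions. Their half-line orbitals $|\beta,\sigma\rangle$ have side $\sigma=\pm1$, energy $2\beta+\frac32$, and slope $(4b_\beta/\sqrt\pi)^{1/2}$ away from the wall. The cluster fills $\beta=0,\dots,N-1$ on one side. Its competitors have $\sum\beta_i\le N(N-1)/2$, the inequality allowing for center-of-mass quanta. Integration by parts gives, with $q=\beta'-\beta$,

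$$r_{\beta'\beta}=\frac{2\sigma}{\sqrt\pi}\,\frac{\sqrt{b_\beta b_{\beta'}}}{1-4q^2},\qquad p_{\beta'\beta}=2iq\,r_{\beta'\beta}.$$

Within a degenerate level, the one-body perturbation $p_i^2-r_i^2$ drops out by the virial theorem. The rest is $\alpha\sum_{i<j}(p_ip_j-r_ir_j)$. Its energy-conserving part is $(4\alpha/\pi)W$, where

$$W=-\frac12\Big(\sum_i\sigma_ib_{\beta_i}\Big)^2+\sum_ie_{\beta_i}+\sum_{q\ge1}\frac{\Lambda_q^\dagger\Lambda_q}{4q^2-1}.\tag{4}$$

Here $\Lambda_q$ is the one-body operator sending $|\beta,\sigma\rangle$ to $\sigma\sqrt{b_\beta b_{\beta-q}}\,|\beta-q,\sigma\rangle$, with $b_\beta=0$ for $\beta<0$. Removing the terms $i=j$ and using $\sum_{q>l}(4q^2-1)^{-1}=1/(4l+2)$ produces

$$e_\beta=b_\beta\sum_{q\ge1}\frac{b_\beta-b_{\beta-q}}{4q^2-1}=\frac{b_\beta}2\sum_{l=0}^\beta\frac{c_{\beta-l}}{2l+1}.$$

Since $1/(2l+1)\le c_l$ and $\sum_lc_lc_{\beta-l}=1$, we have $0<e_\beta\le b_\beta/2$. Since $c_l=O((l+1)^{-1/2})$, we also have $e_\beta=O(\ln(\beta+2))$.

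Every $\Lambda_q$ annihilates the cluster, which therefore has $W=-\frac12M_N^2+\sum_{\beta<N}e_\beta$.

Now consider a competing configuration. The sequence $b_\beta$ is concave, so it lies above the chord $a_\beta=1+\beta(b_N-1)/N$ for $0<\beta<N$ and below it for $\beta>N$. Either side holds between $1$ and $N-1$ atoms, in distinct orbitals. Therefore

$$1\le\sum_{\text{one side}}b_{\beta_i}\le\sum_{\beta=1}^{N-1}a_\beta+\sum_{\beta=1}^{N-1}(b_\beta-a_\beta)=M_N-1 ,$$

and so $|\sum\sigma_ib_{\beta_i}|\le M_N-2$. The first term of (4) is diagonal and the others are nonnegative operators. Hence

$$G_N\ge2M_N-2-\sum_{\beta<N}e_\beta .$$

For an upper bound, move the cluster's $\beta=0$ atom to the other side. This trial state gives

$$G_N\le2M_N-2+\sum_{q=1}^{N-1}\frac{b_q}{4q^2-1}=2M_N-1-c_{N-1}.$$

The claims follow from $M_N\ge5/2$ and Stirling's formula. ∎

***Tunnel dynamics of the cluster.—*** Now let $g$ be large but finite. If $\varphi$ vanishes on a wall $r_j=0$, put $D\varphi=\frac{1+\alpha}2\lim\varphi/|r_j|$ there. Starting from $\varphi_0$, solve successively for $0<n<N$:

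$$(H-E_0)\varphi_n=0\ \text{ in }\Omega_n,\qquad\varphi_n|_{\Gamma_n}=D\varphi_{n-1},\qquad\varphi_n|_{\Gamma_{n+1}}=0.\tag{5}$$

These problems do not involve $g$. Their data can be singular, and the solution meant is the one given by (11) below. Set

$$C=\int_{\Gamma_N}D\varphi_{N-1}\,D\bar\varphi_0,\tag{6}$$

with measure $\delta(r_j)\,dy$ on each face.

**Theorem 3.** *Fix any $N,\alpha,k$ and $g_A\in[0,\infty]$ satisfying (1). Then $C$ is finite. As $g\to\infty$, exactly one even level $E_+$ and one odd level $E_-$ tend to $E_0$, and*

$$\Delta\equiv E_--E_+=2C\,g^{-N}+o(g^{-N}).\tag{7}$$

*Moreover, in norm and uniformly for all times,*

$$e^{-iHt}\varphi_0=e^{-i(E_++E_-)t/2}\Big[\cos\frac{\Delta t}2\,\varphi_0+i\sin\frac{\Delta t}2\,\bar\varphi_0\Big]+o(1).\tag{8}$$

Thus the probability of finding the cluster broken up tends to zero at all times. If $\Delta\ne0$, the whole cluster crosses the barrier in the time $\pi/|\Delta|$.

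Equation (8) is immediate from (1), because the two eigenfunctions converge: $\psi_\pm\to(\varphi_0\pm\bar\varphi_0)/\sqrt2$. For (7), we must show that each crossing costs a factor $1/g$, even when several atoms cross together.

***The cost of a crossing.—*** For $g\ge1$, let $\rho_i=\min(1,|r_i|+1/g)$, and let $d_1\le d_2$ be the two smallest $\rho_i$. In mass-scaled coordinates, two walls meet at angles $\theta$ and $\pi-\theta$, where $\cos\theta=\alpha/(1+\alpha)$. Fix $\varepsilon\in(0,1)$ with $1+\varepsilon<\pi/(\pi-\theta)$. For a set $S$ of atoms, define

$$w_S=d_1d_2^{\,\varepsilon}\prod_{i\in S}\rho_i^{-1}\ \le\ w_S^*\equiv\prod_{i\in S}\min(1,|r_i|)^{-1+\varepsilon/N}.$$

On a wall $r_j=0$ with $j\in S$, we have $w_S=g\,w_{S\setminus j}\le w^*_{S\setminus j}$. The majorants $w^*$ are independent of $g$ and locally integrable.

**Lemma 1.** *Let $\tau_L$ be the first time the vector $r$ has moved a distance $L\le1$. Then*

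$$\mathbb P_y(\tau_L\le\zeta)\lesssim\min(1,d_1/L)\min(1,d_2/L)^\varepsilon,\qquad\mathbb E_y\min(\zeta,1)\lesssim d_1d_2^{\,\varepsilon}.$$

*Proof.* Retain only the killing on the nearest wall, or on the two nearest walls. Let $s$ be the mass-scaled distance to that wall, or to their intersection. Put $(\nu,d)=(1,d_1)$ or $(1+\varepsilon,d_2)$, and respectively

$$u=s+\frac\kappa g\qquad\text{or}\qquad u=s^\nu\frac{\cos\nu\phi}{\cos(\nu\vartheta/2)}+\frac\kappa{g^\nu}.$$

In each wedge, $\vartheta$ is the opening angle and $\phi$ is measured from the bisector. The function $u\ge s^\nu$ is continuous and harmonic off the walls, where its normal derivative jumps by $O(s^{\nu-1})$. For a large constant $\kappa$, therefore, $-Ku\le\frac g2u\sum\delta(r_j)$, summed over the retained walls.

Apply the Itô–Tanaka formula at $t_*=\min(\tau_L,\zeta)$. Since $g\sum\delta(r_j)$ is the killing rate,

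$$\mathbb Eu(y_{t_*})\le u(y)+\tfrac12\mathbb Eu(y_{t_*}).$$

Suppose $d<L$. Then $\mathbb Es_{t_*}^\nu\lesssim d^\nu$, and $s\lesssim L$ until $t_*$. The Brownian second-moment identities give

$$L^2\,\mathbb P(\tau_L\le\zeta)\lesssim\mathbb Et_*\lesssim\mathbb Es_{t_*}^2\lesssim L^{2-\nu}d^\nu .$$

So $\mathbb P(\tau_L\le\zeta)\lesssim(d/L)^\nu$, which is trivial for $d\ge L$.

For $L\le2d_2$ the one-wall bound suffices. Otherwise use it up to $\tau_{d_2}$, and the two-wall bound for a further distance $L/2$. The product $(d_1/d_2)(d_2/L)^{1+\varepsilon}$ proves the first claim. The second follows from

$$\mathbb E\min(\zeta,1)\le\mathbb P(\tau_1\le\zeta)+\mathbb E\min(\tau_1,\zeta),\qquad\mathbb E\min(\tau_1,\zeta)\lesssim\int_0^1L\,\mathbb P(\tau_L\le\zeta)\,dL .\quad∎$$

**Lemma 2.** *If $j\in S$ and $T_j$ is the hitting time of $r_j=0$, then $\mathbb E_y[w_S(y_{T_j});\,T_j\le\zeta]\lesssim w_S(y)$.*

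*Proof.* First ignore killing. At $T_j$, the other $N-1$ relative coordinates have moved by $|r_j|\eta$, where $\eta$ has the half-space Poisson density $\lesssim(1+|\eta|)^{-N}$. Up to a constant, this law is dominated by a sum of uniform distributions on cubes of half-side $a=2^l|r_j|$, with weights $2^{-l}$, $l\ge0$.

Fix a cube, and mark values on it by primes. Put $\mu_i=\min(1,\rho_i+a)$ and $\mu=\min_{i\ne j}\mu_i$. Then $d_2'=\min_{i\neq j}\rho_i'\le\mu$. If $\rho_i>2a$, then $\rho_i'\ge\mu_i/3$. Call the remaining indices of $S\setminus j$ *near*. For these, $\mu_i$, $\mu$, and $\min(1,a)$ are comparable, and

$$d_2'^{\,\varepsilon}\le\mu^\varepsilon\prod_{i\text{ near}}(\rho_i'/\mu)^{\varepsilon/N}.$$

The average of $\rho_i'^{\,-1+\varepsilon/N}$ is $\lesssim\min(1,a)^{-1+\varepsilon/N}$. Hence the cube average of $w_S$ is $\lesssim\mu^\varepsilon\prod_{i\in S\setminus j}\mu_i^{-1}$.

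Let $\rho_*=\min_{i\ne j}\rho_i$. We have $\mu_i\ge\max(\rho_i,\rho_j)$ and $\mu\le2^{l+1}\max(\rho_*,\rho_j)$. As $\varepsilon<1$, the sum over $l$ converges, and the expectation without killing is

$$\lesssim Q(y)\equiv\max(\rho_*,\rho_j)^\varepsilon\prod_{i\in S\setminus j}\max(\rho_i,\rho_j)^{-1}.$$

If $\rho_j>2/g$, the path must first survive a displacement $\rho_j/4$, which changes $Q$ by a bounded factor. Lemma 1 and the strong Markov property then supply the extra factor $(d_1/\rho_j)\min(1,d_2/\rho_j)^\varepsilon$. If $\rho_j\le2/g$, this factor is of order one anyway. Finally, $\max(\rho_*,\rho_j)\min(1,d_2/\rho_j)=d_2$, so the product is $\lesssim w_S$. ∎

By Fatou's lemma, both estimates also hold at $g=\infty$.

***Derivation of the splitting.—*** As in semiclassical double-well theory [13], we detune one of the two wells. Let $\tilde H=H+1_{\Omega_N}$. By (1), it has a simple eigenvalue $\tilde E\to E_0$, with a real normalized eigenfunction $\psi\to\varphi_0$.

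*Step 1: decay across the sectors.* Let $U_S=\{r_i>0\text{ for }i\in S\}$. We prove by induction on $n=|S|$ that

$$|\psi|\lesssim g^{-n}w_S\quad\text{on }\overline{U_S}.\tag{9}$$

Let $\tilde H_S$ be the Dirichlet restriction to $U_S$, without exchange symmetry. Put $R=(\tilde H_S+1)^{-1}$ and $z=\tilde E+1$. The kernel of $R$ is dominated by the oscillator resolvent $(K+V+1)^{-1}$. We can thus fix $m$ so that $R^{m-1}$ maps $w_S^*$ into $L^2$, and $L^2$ into $L^\infty$, uniformly in $g$. Lemma 1 gives $R1\lesssim d_1d_2^{\,\varepsilon}\le w_S$. For $n=0$, (9) now follows from $\psi=(zR)^m\psi$.

For $n\ge1$, let $T$ be the exit time from $U_S$ and $Pf=\mathbb E_y[e^{-T}f(y_T);\,T\le\zeta]$. Let $P_0$ be the same operator without $e^{-T}$. The Markov property gives $\psi=P\psi+zR\psi$ and $RP_0=P_0-P$. On $\partial U_S$, the induction hypothesis says $|\psi|\lesssim g^{-n}w_S$. By Lemma 2, for every $l$,

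$$|R^lP\psi|\le P_0|\psi|\lesssim g^{-n}w_S .$$

Iterating, with $\chi=(zR)^m\psi$, gives

$$\psi=\sum_{l<m}(zR)^lP\psi+\chi,\qquad(\tilde H_S-\tilde E)\chi=z(zR)^{m-1}P\psi .\tag{10}$$

The last expression is $O(g^{-n})$ in $L^2$.

Suppose $g^n\|\chi\|\to\infty$ along a sequence. Then $\chi/\|\chi\|$ has bounded energy. A subsequence converges in $L^2$ to a normalized eigenfunction of the $g=\infty$ problem in $U_S$, with eigenvalue $E_0$. This function is also the local $L^1$ limit of $\psi/\|\chi\|$, so it has bosonic symmetry within each sector. That contradicts (1) and $h_N+1>E_0$.

Hence $\|\chi\|\lesssim g^{-n}$. After $m$ more iterations, the remainder obeys $|(zR)^m\chi|\lesssim g^{-n}R1$. This proves (9).

*Step 2: the limit.* We show inductively that $g^n\psi\to\varphi_n$ locally in $L^1(\Omega_n)$. Near a point of $\Gamma_n$ where $r_j=0$ is the only contact, the eigenvalue equation reads

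$$g^n\psi\,\delta(r_j)=(\tilde E-K-V-1_{\Omega_N})\,g^{n-1}\psi .$$

By (9) and the induction hypothesis, $g^{n-1}\psi$ tends boundedly to $\varphi_{n-1}$ on one side and to zero on the other. The limit vanishes on the wall. So the right side tends to $D\varphi_{n-1}\,\delta(r_j)$ as a distribution. The boundary values $g^n\psi$ therefore converge weakly to $f=D\varphi_{n-1}$, and they are $\lesssim w^*_{S\setminus j}$.

For starting points in $\Omega_n$, the kernels of $R^lP$ decrease to those of $R_n^lP_n$, where the subscript denotes the Dirichlet problem in $\Omega_n$. They are dominated by half-space Poisson kernels, which integrate $w^*_{S\setminus j}$. We may thus multiply (10) by $g^n$ and pass to the limit in every term containing $P$. The function $g^n\chi$ has bounded energy, and its limit in $\Omega_n$ is fixed by (1). The result is

$$\varphi_n=\sum_{l<m}(zR_n)^lP_nf+z(h_n-E_0)^{-1}(zR_n)^{m-1}P_nf,\qquad z=E_0+1.\tag{11}$$

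This solves (5). For $n=N$, it holds with $h_N+1$ in place of $h_N$. Green's identity then gives $\langle\bar\varphi_0,\varphi_N\rangle=C$. (The identity extends from smooth data to $f$ by dominated convergence.)

*Step 3: the doublet.* The two eigenvalue equations imply

$$(E_\pm-\tilde E)\langle\psi_\pm,\psi\rangle=-\langle\psi_\pm,1_{\Omega_N}\psi\rangle .$$

The overlap on the left tends to $1/\sqrt2$. The functions $\psi_\pm$ have a uniform Gaussian bound, because $|\psi_\pm|\le e^{E_\pm}e^{-(K+V)}|\psi_\pm|$. Also $g^N|\psi|\lesssim w^*_{\{1,\dots,N\}}$ on $\Omega_N$. Dominated convergence yields $E_\pm-\tilde E=\mp Cg^{-N}+o(g^{-N})$ with $C$ finite. This proves Theorem 3. ∎

***Nonvanishing of the amplitude.—*** It remains to show that the cluster does cross.

**Theorem 4.** *The following hold for every $N\ge2$.*

*(a) If $E_0<E_n$ for $0<n<N$, then $C>0$. This includes $g_A=0$ at all masses and trap frequencies.*

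*(b) For any $\alpha$ and $k$, (1) holds and $C\neq0$ for all finite $g_A$ outside a discrete set. For any $\alpha$ and $g_A\in[0,\infty]$, the same is true for all $k$ outside a discrete set.*

*(c) Let $g_A=\infty$ and $k=1/\alpha$, and exclude the finitely many resonant $\alpha$. Then $0<|\Delta|\lesssim g^{-N}$ for all large $g$ outside a discrete set.*

*Proof.* (a) Every operator in (11) now preserves positivity. By induction and Hopf's boundary lemma, $D\varphi_n>0$ almost everywhere on $\Gamma_{n+1}$. So (6) is positive. Theorem 1 covers $g_A=0$.

(b) Let $\lambda$ be the varied parameter, $g_A$ or $k$. Part (a) applies for small $\lambda$. For $g_A$ this follows from Theorem 1 by continuity. As $k\to0$, a broad and distant wave packet for B shows that $E_0$ tends to the ground energy $E_A$ of the A atoms alone. For $0<n<N$, we have $X^2\le\sum x_i^2$ on $\Omega_n$, so $h_n$ has a ground state even at $k=0$. The kinetic energy of B in that state is positive, whence $E_n(k)\ge E_n(0)>E_A$.

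Now let $\lambda$ lie in a thin complex neighborhood of $(0,\infty)$. There $E_0$ and $\varphi_0$, normalized by $\int\varphi_0^2=1$, are analytic, and $(h_n-E_0)^{-1}$ is meromorphic. The Feynman–Kac weights are analytic and dominated by those at $\operatorname{Re}\lambda$.

Consequently, the lemmas and (11), iterated as in Step 1, show inductively that $\varphi_n$ is meromorphic. Once its poles are cleared, it is $\lesssim w_S$ locally uniformly in $\lambda$, where $S$ is the set of atoms on the right. The factor $d_1$ in $w_S$ bounds the quotients $\varphi_n/|r_j|$. So $D\varphi_n$ is meromorphic as well, and obeys the bound needed for the next step. Hence $C=\int\bar\varphi_0\varphi_N$ is meromorphic. It is positive for small $\lambda$, so its zeros are discrete, as are the resonances.

(c) The levels $E_\pm(g)$ continue analytically to $g=0$ within their parity sectors. There the system is a Tonks gas and an independent oscillator of the same frequency. Each energy quantum reverses the parity, so no even level equals an odd one. Thus $\Delta(g)$ is not identically zero, and its zeros are discrete. The upper bound is (7). ∎

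In conclusion, a material barrier induces a strict attraction between ideal bosons at every mass ratio, and at strong coupling they tunnel together in a time asymptotic to $\pi g^N/2C$. Theorems 2, 3, and 4(c) establish, at strong coupling and for every $N$, the fermionized cluster tunneling proposed in [1]. When both $g_A=\infty$ and $k=1/\alpha$, we have not excluded $C=0$, so there the general result is a lower bound of order $g^N$ on the transfer time. The limit $g\to\infty$ is taken at fixed $N$ and $\alpha$, with one barrier atom. The dynamics on resonance and barriers made of several atoms remain open.

**References**

[1] A. C. Pflanzer, S. Zöllner, and P. Schmelcher, arXiv:0911.5142.

[2] A. C. Pflanzer, S. Zöllner, and P. Schmelcher, arXiv:0904.4579.

[3] S. I. Mistakidis *et al.*, arXiv:2202.11071.

[4] A. S. Dehkharghani *et al.*, arXiv:1409.4224; A. S. Dehkharghani, A. G. Volosniev, and N. T. Zinner, arXiv:1503.03725 and arXiv:1511.01702.

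[5] N. L. Harshman *et al.*, Phys. Rev. X **7**, 041001 (2017).

[6] M. Biroli, arXiv:2611.35079.

[7] A. G. Volosniev *et al.*, Nat. Commun. **5**, 5300 (2014); F. Deuretzbacher *et al.*, Phys. Rev. A **90**, 013611 (2014); A. G. Volosniev, arXiv:1611.10051.

[8] L. Bernstein, J. C. Eilbeck, and A. C. Scott, Nonlinearity **3**, 293 (1990).

[9] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Chaps. VII and VIII.

[10] M. Fukushima, Y. Oshima, and M. Takeda, *Dirichlet Forms and Symmetric Markov Processes* (de Gruyter, 1994), Chaps. 4–6.

[11] H. Kesten, in *Seminar on Stochastic Processes, 1991* (Birkhäuser, 1992); P. L. Krapivsky and S. Redner, arXiv:cond-mat/9603176.

[12] M. Girardeau, J. Math. Phys. **1**, 516 (1960).

[13] B. Helffer and J. Sjöstrand, Commun. Partial Differ. Equ. **9**, 337 (1984).
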